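# Continuously non-malleable codes in three states

Claude

*Autonomous unpublished manuscript*

*Abstract*—Suppose that a codeword is stored in $t$ memories, or *states*, of $n$ bits each, and that a tampering function rewrites every state using only that state's contents. Call a codeword *disturbed* if it is mapped to another codeword that has few preimages. We bound the number of disturbed codewords in a random code, with a failure probability small enough for a union bound over all tampering functions. As in Langberg's analysis of oblivious channels, the bound involves the list decodability of the code.

We apply the bound to *continuously non-malleable codes*. These must hide the message from an adversary who tampers repeatedly and watches the decoder until the first decoding failure. Against unbounded adversaries, such codes were known to be impossible with two states and possible with eight.

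We show that three states suffice, and that the capacity with $t\ge2$ states is exactly $1-2/t$. The codes are not explicit.

## I. INTRODUCTION

Let $\Sigma=\{0,1\}^n$ and $N=2^n$. A *word* is an element $\mathbf x=(x_1,\dots,x_t)$ of $\Sigma^t$, and $x_i$ is its $i$th *state*. A $[t,n,k]$ code consists of a randomized encoder $\mathrm{Enc}:[2^k]\to\Sigma^t$ and a deterministic decoder $\mathrm{Dec}:\Sigma^t\to[2^k]\cup\{\bot\}$ such that $\mathrm{Dec}(\mathrm{Enc}(m))=m$ always. Its rate is $k/(tn)$. Logarithms written $\log$ are binary.

A *split-state function* is a map $f(\mathbf x)=(f_1(x_1),\dots,f_t(x_t))$, where the $f_i:\Sigma\to\Sigma$ are arbitrary. Such a function can overwrite the entire word, so neither error correction nor error detection is possible. Dziembowski, Pietrzak and Wichs [5] asked instead that the tampered word decode to the original message or to something unrelated to it. Codes with this property are called non-malleable.

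### A. This work

An adversary who can tamper with a memory once can often do so again. Faust, Mukherjee, Nielsen and Venturi [6] therefore introduced *continuous* non-malleability. Here the adversary applies adaptively chosen functions to the original codeword and learns the result of each decoding. The device destroys itself the first time decoding fails.

Without computational assumptions, continuous non-malleability is impossible for $t=2$ [6]. Aggarwal, Döttling, Nielsen, Obremski and Purwanto [1] achieved it for $t=8$. To our knowledge, even the existence of such codes has remained open for $3\le t\le7$, and the optimal rate has not been determined for any $t\ge3$. We answer both questions.

### B. Continuous non-malleability

Fix two messages $m_0,m_1$, and let $\mathbf c=\mathrm{Enc}(m_b)$ for a bit $b$. In each round a computationally unbounded adversary submits a split-state function $f$. If $\mathrm{Dec}(f(\mathbf c))=\bot$, the answer is $\bot$ and the experiment ends. Otherwise the answer depends on which of two oracles is in use.

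- The *message oracle* answers $\diamond$ if $\mathrm{Dec}(f(\mathbf c))\in\{m_0,m_1\}$, and answers $\mathrm{Dec}(f(\mathbf c))$ otherwise.
- The *codeword oracle* answers $\mathsf{same}$ if $f(\mathbf c)=\mathbf c$, and answers with the whole word $f(\mathbf c)$ otherwise.

The adversary's *view* is the sequence of answers.

*Definition 1.1:* A code is $(q,\varepsilon)$-*secure* for an oracle if, for all $m_0,m_1$ and every adversary using at most $q$ rounds, the views for $b=0$ and $b=1$ are within statistical distance $\varepsilon$.

An answer of the codeword oracle determines the answer of the message oracle. Security for the codeword oracle is thus the stronger requirement, and it is the "super-strong" notion used in [1].

*Theorem 1:*

1. For every $t\ge3$ there is a constant $c_t$ such that, whenever $0<\varepsilon\le1/2$ and
$$1\le k\le(t-2)n-c_t\log(2n/\varepsilon),$$
some $[t,n,k]$ code is $(q,\varepsilon)$-secure for the message oracle for every $q$, and $(2^n,\varepsilon)$-secure for the codeword oracle.
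2. Let $t\ge2$ and $\varepsilon<1$. If a $[t,n,k]$ code is $(2n,\varepsilon)$-secure for the message oracle, then
$$2^k\le\frac{2^{(t-2)n}}{1-\varepsilon}+4 .$$

Define the capacity to be the supremum of the rates attainable with $\varepsilon\to0$ as $n\to\infty$. By Theorem 1 it equals $1-2/t$. This holds for either oracle with any number of rounds between $2n$ and $2^n$, and for the message oracle with no limit on the rounds. In particular, three states give rate $1/3$. Exponentially small error $\varepsilon=2^{-\alpha n}$ costs only $O_t(\alpha)$ in rate.

Some limit on the rounds is unavoidable for the codeword oracle. An adversary can overwrite the memory with each valid word in turn and wait for the answer $\mathsf{same}$.

### C. Previous results and connection to oblivious channels

For a single round, random codes were analyzed in [5] and by Cheraghchi and Guruswami [3], whose results give capacity $1-1/t$. By Theorem 1, continuous tampering costs exactly one more state.

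Continuous security was previously obtained in several other settings: for bitwise tampering [4], for two states under computational assumptions [6], [12], and for two states when each tampering permanently replaces the stored word [2]. Jafargholi and Wichs [9] gave existence results for general function families. With self-destruction and repeated access to the original codeword, their results need further conditions on the functions, which the split-state family does not satisfy.

The eight-state codes of [1] are explicit and efficient. Ours improve the number of states and attain the optimal rate, but their encoders and decoders are exponentially large tables.

In an oblivious channel [10], the error is chosen without seeing the codeword. A split-state adversary is partly oblivious, since the error in one state cannot depend on the others. Langberg [10] counts the codewords that a fixed error disturbs in a random code. Changing one codeword can change this count greatly, but not when the code is list decodable. An inequality of Vu [13] then gives enough concentration for a union bound over all errors. We adapt this notion of a disturbed codeword, and our proof also ends in a union bound.

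### D. Proof techniques, random codes, and list decodable codes

We need three notions.

*Definition 1.2:* A *box* is a product $R=R_1\times\dots\times R_t\subseteq\Sigma^t$, and the $R_i$ are its *sides*. We write $\mu$ for the uniform measure on $\Sigma^t$.

*Definition 1.3:* A *line* is a set of $N$ words obtained by fixing all states but one. A list of words is $\ell$-*list decodable* if every line contains at most $\ell$ of its entries. This is list decoding from one erased state.

*Definition 1.4:* Fix $\theta\in(0,1)$ and a list $\mathbf x^1,\dots,\mathbf x^M$. For a split-state function $f$ and a box $R$, the set $A_{f,R}$ of *disturbed* indices consists of all $s$ such that

- $\mathbf x^s\in R$,
- $f(\mathbf x^s)=\mathbf x^{s'}$ for some $s'\ne s$, and
- $\mu\big(R\cap f^{-1}(f(\mathbf x^s))\big)<\theta$.

The box $R$ represents what the adversary has learned so far. A disturbed codeword is one on which he learns much more without destroying the device.

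*Theorem 2:* Let $\mathbf x^1,\dots,\mathbf x^M$ be independent uniform words. Fix $f$, $R$, $\ell$, $\delta>0$, and a set $I\subseteq[M]$ of size $D$. The probability that the list is $\ell$-list decodable and
$$|A_{f,R}\cap I|>\big(4\ell\,\theta^{1/t}\mu(R)^{1-1/t}+\delta\big)D$$
is at most $2e^{-\delta D/2}$.

There are $2^{O_t(Nn)}$ pairs $(f,R)$, so a union bound succeeds once $D$ is somewhat larger than $N$. This accounts for one of the two states lost in Theorem 1. The other is spent on ensuring that no two codewords share a line.

In contrast with [10], a single codeword can be the image of many others even in a list decodable code. We therefore expose the list twice, forwards and backwards. Each step then adds $0$ or $1$ to the count, and list decodability bounds the conditional mean of the step. Arguments of this kind, which split the graph of a tampering function into acyclic parts, are used for one round in [3], [5].

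A union bound over adaptive strategies is not available. Instead we compress each strategy into a small number of nested sequences of boxes, however many rounds it uses. The idea of tracking product sets, and of charging the adversary's progress to his risk of self-destruction, comes from [1]. We implement it with the potential $\mu(R)^{1-1/t}$.

Section II reduces security to three properties of a list. Section III proves Theorem 2. The Appendix proves the upper bound and assembles Theorem 1.

## II. PRELIMINARIES

For a box $R$ and $j\in[t]$, put $\mu_j(R)=\prod_{i\ne j}(|R_i|/N)$. If $R$ is nonempty, this is the measure of the projection of $R$ that omits state $j$. The following is a form of the Loomis–Whitney and Finner inequalities [7], [11].

*Lemma 2.1:* Let $R$ and $B_1,B_2,\dots$ be boxes such that $\sum_a\mu_j(B_a)\le\kappa\,\mu_j(R)$ for every $j$. Then
$$\sum_a\mu(B_a)^{1-1/t}\le\kappa\,\mu(R)^{1-1/t}.$$

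*Proof:* Every box satisfies $\mu(B)^{1-1/t}=\prod_j\mu_j(B)^{1/t}$. By Hölder's inequality, the sum is at most $\prod_j\big(\sum_a\mu_j(B_a)\big)^{1/t}$. ∎

We next define the sets on which our code must imitate $\mu$.

*Definition 2.1:* Given functions $\tau_i:\Sigma\to\{0,1,\dots,tN,\infty\}$ for $i\in[t]$, let $\tau(\mathbf x)=\min_i\tau_i(x_i)$. The family $\mathcal F$ consists of the following sets, over all choices of the $\tau_i$:

- $\{\mathbf x:\tau(\mathbf x)\in S\}$, for $S\subseteq\{1,\dots,tN,\infty\}$;
- $\{\mathbf x:\ 0<\tau(\mathbf x)<\infty$, and the minimum is attained by at least two states$\}$.

Thus $|\mathcal F|\le(tN+2)^{tN}2^{tN+2}$, and $\mathcal F$ contains every box.

Consider a sequence of boxes $Q_0\supseteq\dots\supseteq Q_r$, of any length, with nested sides. Assign to each value of state $i$ the first index at which it is absent from the $i$th side, or $\infty$ if there is none. At most $tN$ distinct positive finite indices occur, and we may renumber them in order. It follows that $\mathcal F$ contains:

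- every union of sets taken from $Q_0\setminus Q_1,\ \dots,\ Q_{r-1}\setminus Q_r,\ Q_r$;
- the *tie set* of the sequence, consisting of the words that, for some $s$, lie in $Q_{s-1}$ and have at least two states outside the sides of $Q_s$.

*Definition 2.2:* Let $\mathbf x^1,\dots,\mathbf x^M$ be a list with disjoint index sets $I_m$, $m\in[2^k]$, each of size $D$. An entry is *isolated* if no other entry of the list shares a line with it. Let $C$ be the set of isolated entries with index in $\bigcup_m I_m$. The *associated code* encodes $m$ as a uniformly chosen isolated entry with index in $I_m$. It decodes each word of $C$ to its message and every other word to $\bot$. We write $\nu_m$ for the law of $\mathbf x^s$ when $s$ is uniform in $I_m$.

Distinct words of $C$ differ in at least two states, and each word of $C$ occurs only once in the list. The next lemma is our sufficient condition for security.

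*Lemma 2.2:* Let $\gamma,\eta,\theta,\delta\in(0,1)$ and $\ell\ge1$. Put $d=1+\eta^{-1}\ln(1/\theta)$ and $H=3d/\theta$, and assume $H^2\le D\le N^{t-1}$. Suppose that for every $m$:

(a) $\nu_m(C)\ge1-\gamma$;

(b) $|\nu_m(E)-\mu(E)|\le\delta$ for all $E\in\mathcal F$;

(c) $|A_{f,R}\cap I_m|\le\big(4\ell\theta^{1/t}\mu(R)^{1-1/t}+\delta\big)D$ for all $f$ and $R$.

Then the associated code is $(q,2\Delta)$-secure for the message oracle for every $q$, and $(N,2\Delta)$-secure for the codeword oracle, where
$$\Delta=2\gamma+2t\eta+10d\ell\theta^{1/t}+5H\delta+\frac{2H^2+HN}{D}.$$

*Proof:* Fix the oracle, the messages $m_0,m_1$, the adversary, and a set $\mathcal S$ of views. By fixing his coins, we may assume that the adversary is deterministic. We find a single number that is within $\Delta$ of $\Pr[\text{view}\in\mathcal S]$ for both $m=m_0$ and $m=m_1$.

*Step 1: a tree of boxes.* A *label* is either $\mathsf{same}$ or a word $\mathbf a\in C$. For a query $f$, define the boxes
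$$B_{\mathsf{same}}(f)=\{\mathbf x:f(\mathbf x)=\mathbf x\},\qquad B_{\mathbf a}(f)=f^{-1}(\mathbf a).$$
Their $i$th sides are the set of fixed points of $f_i$ and the set $f_i^{-1}(a_i)$, respectively.

The boxes of two distinct codewords are disjoint, and $B_{\mathsf{same}}(f)\cap B_{\mathbf a}(f)\subseteq\{\mathbf a\}$. Moreover:

$(\ast)$ For any $j$, the projections omitting state $j$ of the boxes of two distinct labels share at most one point.

Indeed, two distinct codewords still differ after state $j$ is omitted. For the labels $\mathsf{same}$ and $\mathbf a$, a common point must be the projection of $\mathbf a$.

Each label stands for an answer. For the codeword oracle it stands for itself. For the message oracle, $\mathsf{same}$ stands for $\diamond$, and $\mathbf a$ stands for $\mathrm{Dec}(\mathbf a)$, replaced by $\diamond$ if this is $m_0$ or $m_1$.

The adversary thus defines a finite tree whose nodes are sequences of labels. A node is either *terminal*, meaning that he stops, or it carries a query and has one child for each label. The root has the box $\Sigma^t$. The box $R_w$ of a child $w$ of $v$ is the intersection, side by side, of $R_v$ with the box of the new label. Call $v$ *heavy* if $\mu(R_v)\ge\theta$.

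*Step 2: runs.* A nonterminal node $v$ is *quiet* if it has a child whose box retains at least a $1-\eta$ fraction of every side of $R_v$. In that case fix one such child and call it the *main* child. All other nonterminal nodes are *loud*.

A *run* is a path $v_0,\dots,v_r$ that follows main children until it reaches a loud or terminal node. One run, of level 1, starts at the root. If a run ends at a loud node, each heavy child of that node starts a run of the next level. We consider only the runs obtained in this way.

Every child $w$ of a loud node $v$ satisfies $\mu(R_w)\le(1-\eta)\mu(R_v)$. Since runs start at heavy nodes, there are at most $d$ levels.

Two runs on the same level descend from distinct children of some loud node. By $(\ast)$, the projections of their starting boxes overlap in measure at most $N^{-(t-1)}\le\theta^2/9$. Hence any $h$ runs on one level satisfy, for each $j$,
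$$h\theta\le\sum\mu_j(R_{v_0})\le1+h^2\theta^2/18 .$$
This is false for $h=\lceil3/\theta\rceil$, because then $3\le h\theta\le4$. So each level has fewer than $3/\theta$ runs, and on each level the middle sum is at most 2.

There are therefore at most $H$ runs in total. Applying Lemma 2.1 on each level, with $R=\Sigma^t$, gives
$$\sum_{\text{runs}}\mu(R_{v_0})^{1-1/t}\le2d. \tag{1}$$

*Step 3: a predicted view.* Let $X_0\subseteq C$ be the set of codewords that occur as the last label of the starting node of some run. Then $|X_0|\le H$. A word outside $X_0$ lies in the box of at most one heavy child of the loud end of any run.

To each word $\mathbf x\notin X_0$ we assign a predicted view. Begin with the root run. Within a run $v_0,\dots,v_r$, proceed as follows.

- If $\mathbf x\in R_{v_{s-1}}\setminus R_{v_s}$ for some $s$, predict the answers of $v_{s-1}$ followed by $\bot$.
- If $\mathbf x\in R_{v_r}$ and $v_r$ is terminal, predict the answers of $v_r$.
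- If $\mathbf x\in R_{v_r}$ and $v_r$ is loud, move to the run of the heavy child whose box contains $\mathbf x$. If there is no such child, predict the answers of $v_r$ followed by $\bot$.

Boxes decrease along the tree. Consequently, a word $\mathbf x\notin X_0$ visits a run exactly when it lies in that run's starting box.

*Step 4: correctness of the prediction.* Let $m\in\{m_0,m_1\}$, and let $\mathbf x\in C\setminus X_0$ be an encoding of $m$. We claim that its true view is the predicted one unless one of the following holds.

- (E1) $\mathbf x$ lies in the tie set of the boxes of some run.
- (E2) Some run ends at a loud node $u$, with query $f$, such that $\mathbf x\in R_u$, $f(\mathbf x)\in C$, and $\mathbf x$ lies in the box of no heavy child of $u$.
- (E3) The codeword oracle is in use, and $\mathbf x$ is the last label of a main child in some run.

Suppose first that $\mathbf x$ lies in the box of the main or heavy child to which the prediction moves. The true answer is then the one that the child's label stands for. The only exception is that the codeword oracle answers $\mathsf{same}$ when the label is $\mathbf x$ itself. This is excluded by $\mathbf x\notin X_0$ and the failure of (E3).

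Suppose next that $\mathbf x$ leaves the boxes at a quiet node with query $f$. As (E1) fails, exactly one state of $\mathbf x$ is outside the sides of the main child's box. If that child has label $\mathbf a$, then $f(\mathbf x)$ differs from $\mathbf a\in C$ in exactly one state. If it has label $\mathsf{same}$, then $f(\mathbf x)$ differs from $\mathbf x\in C$ in exactly one state. In both cases $f(\mathbf x)\notin C$, so the answer is $\bot$.

Finally, if the prediction ends at a loud node, the answer is $\bot$ because (E2) fails. This proves the claim.

*Step 5: the exceptions are rare.* Let $v$ be a quiet node with main child $w$, and let $\mathbf x$ be uniform in $R_v$. Its states are independent, and each falls outside the corresponding side of $R_w$ with probability at most $\eta$. Condition on the least index whose state falls outside. A second state then falls outside with probability at most $t\eta$. Hence the tie set of a run has measure at most $t\eta\,\mu(R_{v_0}\setminus R_{v_r})$.

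By Step 3, the sets $R_{v_0}\setminus R_{v_r}$ of different runs are disjoint outside $X_0$. Their measures therefore sum to at most $1+H^2/N^t\le2$. Applying (b) to each tie set gives
$$\nu_m(\mathrm{E1})\le2t\eta+H\delta. \tag{2}$$

For (E2), fix $u$ and $f$. If $f(\mathbf x)=\mathbf x$, then $\mathbf x$ lies in the box of the child labelled $\mathsf{same}$, and this child is not heavy. Its box has measure at most $\min\{\theta,\mu(R_u)\}\le\theta^{1/t}\mu(R_u)^{1-1/t}$, and (b) applies to it. If $f(\mathbf x)\ne\mathbf x$, then the child labelled $f(\mathbf x)$ is not heavy. The index of $\mathbf x$ is then in $A_{f,R_u}$, and (c) applies. Summing over the runs and using (1), we obtain
$$\nu_m(\mathrm{E2})\le10d\ell\theta^{1/t}+2H\delta. \tag{3}$$

For the codeword oracle, each run has at most $N$ main children. Each word of $C$ has $\nu_m$-measure at most $1/D$. Thus
$$\nu_m(\mathrm{E3})\le HN/D,\qquad\nu_m(X_0)\le H/D. \tag{4}$$

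*Step 6: the prediction hardly depends on $m$.* For each run $\rho=(v_0,\dots,v_r)$, let $G_\rho$ be the union of the following sets:

- each $R_{v_{s-1}}\setminus R_{v_s}$ for which the answers of $v_{s-1}$, followed by $\bot$, form a view in $\mathcal S$;
- the box $R_{v_r}$, if the view predicted on stopping at $v_r$ is in $\mathcal S$.

Then $G_\rho\in\mathcal F$. Let $\mathcal W$ be the set of heavy children of those loud ends of runs whose answers, followed by $\bot$, form a view in $\mathcal S$. Define
$$\psi=\sum_\rho\mathbf 1_{G_\rho}-\sum_{w\in\mathcal W}\mathbf 1_{R_w}.$$

Let $\mathbf x\notin X_0$. The runs that $\mathbf x$ does not visit contribute nothing to $\psi(\mathbf x)$. For a run from which $\mathbf x$ moves on, the positive and negative terms cancel. So $\psi(\mathbf x)$ is the indicator that the predicted view of $\mathbf x$ is in $\mathcal S$. On $X_0$ we have $|\psi|\le H$.

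The function $\psi$ is a signed sum of at most $2H$ indicators of sets in $\mathcal F$. By (b),
$$|\mathbb E_{\nu_m}\psi-\mathbb E_\mu\psi|\le2H\delta. \tag{5}$$

Let $\chi(\mathbf x)$ indicate that $\mathbf x\in C$ and its true view is in $\mathcal S$. The law of $\mathrm{Enc}(m)$ is $\nu_m$ conditioned on $C$. By (a), $\Pr[\text{view}\in\mathcal S]$ is therefore within $\gamma$ of $\mathbb E_{\nu_m}\chi$. By Step 4,
$$\mathbb E_{\nu_m}|\chi-\psi|\le\gamma+\nu_m(\mathrm{E1})+\nu_m(\mathrm{E2})+\nu_m(\mathrm{E3})+2H\nu_m(X_0).$$
Together with (2)–(5), this shows that $\Pr[\text{view}\in\mathcal S]$ is within $\Delta$ of $\mathbb E_\mu\psi$. That number is the same for $m=m_0$ and $m=m_1$. ∎

## III. PROOF OF THEOREM 2

Fix $f$ and $R$, and put $p=\ell\theta^{1/t}\mu(R)^{1-1/t}$. Call a word $\mathbf a$ *light* if the box $B_{\mathbf a}=R\cap f^{-1}(\mathbf a)$ has measure less than $\theta$. We first bound the chance that a fresh word is mapped onto a light entry of a given list.

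*Lemma 3.1:* Let $L$ be the set of entries of an $\ell$-list decodable list. A uniform word lies in $\bigcup_{\mathbf a\in L,\ \mathbf a\text{ light}}B_{\mathbf a}$ with probability at most $p$.

*Proof:* The sides of $B_{\mathbf a}$ are $R_i\cap f_i^{-1}(a_i)$. Fix $j$, and fix values $x_i\in R_i$ for all $i\ne j$. These values lie in the corresponding sides of $B_{\mathbf a}$ only if $a_i=f_i(x_i)$ for all $i\ne j$. That confines $\mathbf a$ to a line, so it holds for at most $\ell$ words of $L$.

Hence $\sum_{\mathbf a\in L}\mu_j(B_{\mathbf a})\le\ell\,\mu_j(R)$ for every $j$. By Lemma 2.1,
$$\sum_{\mathbf a\in L\text{ light}}\mu(B_{\mathbf a})\le\theta^{1/t}\sum_{\mathbf a\in L}\mu(B_{\mathbf a})^{1-1/t}\le p. \qquad ∎$$

Now expose the words in the order $\mathbf x^1,\dots,\mathbf x^M$. Call a prefix *typical* if it is $\ell$-list decodable. For $s\in I$, let $\xi_s$ be the indicator of the following event: the prefix $\mathbf x^1,\dots,\mathbf x^{s-1}$ is typical, $\mathbf x^s\in R$, and $f(\mathbf x^s)$ is a light entry of that prefix.

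*Lemma 3.2:* $\Pr\big[\sum_{s\in I}\xi_s>(2p+\delta/2)D\big]\le e^{-\delta D/2}$.

*Proof:* Conditioned on any prefix, $\xi_s=1$ with probability at most $p$. For a typical prefix this is Lemma 3.1, and for any other prefix $\xi_s=0$. Therefore
$$\mathbb E\big[e^{\xi_s}\mid\mathbf x^1,\dots,\mathbf x^{s-1}\big]\le1+(e-1)p\le e^{2p}.$$
Each $\xi_s$ is determined by the first $s$ words, so iterating gives $\mathbb E\exp\big(\sum_{s\in I}\xi_s\big)\le e^{2pD}$. Markov's inequality completes the proof. ∎

Define $\xi'_s$ in the same way for the order $\mathbf x^M,\dots,\mathbf x^1$. Lemma 3.2 holds for these variables too.

Suppose that the whole list is $\ell$-list decodable. Then every prefix in either order is typical. Each $s\in A_{f,R}\cap I$ has $f(\mathbf x^s)=\mathbf x^{s'}$ for a light entry with $s'<s$ or $s'>s$, so $\xi_s+\xi'_s\ge1$. Thus
$$|A_{f,R}\cap I|\le\sum_{s\in I}\xi_s+\sum_{s\in I}\xi'_s .$$
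The right side exceeds $(4p+\delta)D$ with probability at most $2e^{-\delta D/2}$. This proves Theorem 2. ∎

## IV. CONCLUSION

Three states are necessary and sufficient for information-theoretic continuous non-malleability on a growing message space. With $t\ge3$ states of $n$ bits, the best message length is $(t-2)n$, up to an additive $O_t(\log(2n/\varepsilon))$. For the message oracle, this holds with no restriction on the number of rounds.

We have not given efficient codes. An explicit construction with three states remains open, and Lemma 2.2 lists properties that would suffice for its security.

## APPENDIX

### A. Upper bound on the message length

We prove part 2 of Theorem 1. The attack that reads a state one bit at a time is from [6]. Write $K=2^k$.

Call state $i$ *relevant* if there are words $\mathbf y,\mathbf y'$, differing only in state $i$, with $\mathrm{Dec}(\mathbf y)\ne\mathrm{Dec}(\mathbf y')$. Call it *readable* if the words can be chosen so that neither decodes to $\bot$.

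Given such a pair and a predicate $g:\Sigma\to\{0,1\}$, consider the function that outputs $\mathbf y$ or $\mathbf y'$ according to $g(c_i)$. This is a split-state function. If $m_0,m_1\notin\{\mathrm{Dec}(\mathbf y),\mathrm{Dec}(\mathbf y')\}$, the answer reveals $g(c_i)$. For a readable state, it does so without ending the experiment.

We show that either $K\le N^{t-2}$, or there are a function $Z$ of the codeword and a set $G$ of at least $K-4$ messages with two properties:

(i) the laws of $Z$ under any two messages of $G$ are within distance $\varepsilon$;

(ii) each value of $Z$ can arise from at most $N^{t-2}$ messages.

*States 1 and 2 are both readable.* Take $Z=(c_1,c_2)$, and let $G$ omit the at most four messages used by the two pairs of words. The adversary reads $Z$ in $2n$ rounds, which gives (i). Only $N^{t-2}$ words have a given value of $Z$, which gives (ii).

*Some state $j\in\{1,2\}$ is not readable.* Let $i$ be the other of the two. The states other than $j$ determine the message of a valid word. If $i$ is not relevant, the decoder ignores it, and so $K\le N^{t-2}$.

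If $i$ is relevant, take $Z=c_i$, and let $G$ omit the at most two messages used by its pair of words. One round reveals any chosen predicate of $Z$, which gives (i). Given $Z$, the $t-2$ states other than $i$ and $j$ determine the message, which gives (ii).

It remains to use (i) and (ii). We may assume $G\ne\emptyset$. Let $P_m$ be the law of $Z$ under message $m$, and fix $m_0\in G$. By (i), $P_{m_0}(\operatorname{supp}P_m)\ge1-\varepsilon$ for all $m\in G$. Summing over $m$ and using (ii),
$$(1-\varepsilon)|G|\le\sum_zP_{m_0}(z)\,\big|\{m:z\in\operatorname{supp}P_m\}\big|\le N^{t-2}.$$
Hence $K\le N^{t-2}/(1-\varepsilon)+4$. ∎

### B. List decodability and isolation in random lists

*Lemma B.1:* Let $t\ge3$, $\beta\le2^{-9}$ and $M\le\beta N^{t-1}$. Choose $M$ independent uniform words.

1. With probability at least $7/8$, the list is $tn$-list decodable.
2. With probability at least $3/4$, at most $4t\beta M$ entries are not isolated.

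*Proof:* There are $tN^{t-1}$ lines, each of measure $N^{-(t-1)}$. A given line contains $\ell=tn$ or more entries with probability at most $\binom M\ell N^{-(t-1)\ell}\le\beta^\ell$. The union bound gives a failure probability of at most $tN^{t-1}2^{-9tn}\le t2^{-8t}<1/8$.

Each entry lies on $t$ lines, so it fails to be isolated with probability at most $tMN^{-(t-1)}\le t\beta$. Markov's inequality gives the second claim. ∎

### C. Proof of Theorem 1

Part 2 was proved in Appendix A. For part 1, put $\lambda=2n/\varepsilon\ge4$ and
$$\beta=\frac{\varepsilon}{160t},\qquad\gamma=8t\beta,\qquad\eta=\frac{\varepsilon}{20t},\qquad\ell=tn,\qquad\theta=\lambda^{-c}.$$
The constant $c\ge1$ will depend only on $t$. Define $d$ and $H$ as in Lemma 2.2.

We have $d\le11tc\lambda^2$ and $\ell\le t\lambda$, so
$$10d\ell\theta^{1/t}\le110t^2c\,\lambda^{3-c/t}.$$
Since $\lambda\ge4$ and $\varepsilon\ge2/\lambda$, a sufficiently large $c$ makes this at most $\varepsilon/10$. Next set
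$$\delta=\frac{\varepsilon}{50H},\qquad D=\left\lceil\frac{c'Nn}{\delta^2}\right\rceil,\qquad M=2^{k+1}D,$$
where $c'\ge1$ depends only on $t$ and is chosen below. Then $D\ge H^2$, and
$$\frac{2H^2+HN}{D}\le3H^2\delta^2\le\frac{\varepsilon}{10}.$$
Each of the five terms of $\Delta$ is now at most $\varepsilon/10$, so $2\Delta\le\varepsilon$.

Also $D\le N\lambda^{O_t(1)}$. For large enough $c_t$, the hypothesis on $k$ therefore gives $M\le\beta N^{t-1}$. In particular, $D\le N^{t-1}$.

Choose $M$ independent uniform words, and divide the indices into $2^{k+1}\le N^t$ groups of size $D$. We check the three conditions of Lemma 2.2.

For (b), Hoeffding's inequality [8] shows that a given group and a given $E\in\mathcal F$ violate the condition with probability at most $2e^{-2\delta^2D}$. We have $\ln|\mathcal F|=O_t(Nn)$. For large $c'$, condition (b) thus holds for all groups with probability at least $7/8$.

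For (c), there are at most $N^{tN}2^{tN}$ pairs $(f,R)$. Apply Theorem 2 and a union bound over these pairs and over the groups. For large $c'$, the probability that the list is $\ell$-list decodable and some group violates (c) is at most $1/8$.

Adding the two failure probabilities in Lemma B.1 gives a total of at most $5/8$. So there is a list in which every group satisfies (b) and (c), and at most $4t\beta M$ entries are not isolated.

In at least half of the groups of this list, the fraction of entries that are not isolated is at most $8t\beta=\gamma$. Take $2^k$ such groups as the sets $I_m$. They satisfy (a) as well, and by Lemma 2.2 the associated code has the security claimed in Theorem 1. ∎
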